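\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\def\cV{{\mathcal V}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fs{{\mathfrak s}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Flatness and free holonomy on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Buium attached a curvature to the arithmetic Chern connection of any invertible symmetric or antisymmetric $n\times n$ matrix $q$ whose entries are roots of unity or $0$. We decide, for every such $q$, whether this curvature vanishes. It does if $n=1$, or if $n=2$ and $q$ has zero diagonal; in all other cases it is non-zero at every pair of distinct primes. For a large class of the curved $q$, including the split ones, we show that the lifts of Frobenius generate a free associative ring, and hence a free Lie ring. For split $q$ we also find the exact order of vanishing of the curvature, and we settle the special orthogonal curvature in every rank.
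\end{abstract}

\maketitle

\section{Introduction}

In arithmetic differential geometry the primes are the coordinate directions on $Spec\ \bZ$, and a connection on $GL_n$ is a family $(\phi_p)$ of lifts of Frobenius, one for each prime. Buium and Dupuy \cite{BD} attached such a family, the {\it Chern connection}, to any invertible matrix $q$ with $q^t=\pm q$. Barrett and Buium \cite{BB} showed that, if the entries of $q$ are roots of unity or $0$, then all the $\phi_p$ act on one ring of power series. Their commutators define the {\it curvature}.

The main theorem of \cite{BB}, Theorem 3.3 there, concerns the split matrices $q$. The curvature is non-zero for $n\geq 4$, it vanishes modulo terms of degree $3$ for even $n$, and it is zero for $n=1$ and in the antisymmetric case $n=2$. The symmetric cases $n=2,3$ are left open there, as is the curvature along $SO(q)$ for $3\leq n\leq 5$; see also \cite{survey, II}. The book \cite{book} introduces the holonomy ring, spanned by the iterated commutators of the $\phi_p$, and shows that for split $q$ and $n\geq 4$ it is not spanned by the components of the curvature.

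Here we settle the vanishing problem for {\it every} $q$ whose curvature is defined. In particular the split symmetric connection is flat for $n=2$ and curved for $n=3$. We then ask whether the $\phi_p$ of a curved Chern connection satisfy any relation at all. We prove that they do not in the following cases: $q$ is monomial (for instance split); $q$ satisfies a non-degeneracy condition; or $q$ has entries $0,\pm 1$ and the primes are at least $5$. We do not prove this for all curved $q$; Section 5 describes what remains.

The method of \cite{BB} is to restrict to unipotent subgroups on which the $\phi_p$ are polynomial. We reuse the polynomials found there and one of the subgroups. For general $q$ we differentiate instead along the directions in which both $x^tqx$ and the ratios of the diagonal entries of $x$ are constant. In these directions $\phi_p$ is constant to order $p-1$, and this allows one to read off the first prime of a composition. Recovering a letter of a word from a Taylor coefficient, or by ping-pong, is a familiar device for semigroups of power series in one variable; cf.\ \cite{JZ, H}.

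Section 2 recalls the definitions, Section 3 states the results, and Section 4 proves them. Section 5 discusses the remaining cases.

\section{Main concepts}

\subsection{Chern connections}
Let $A=\bZ[1/M,\zeta_N]\subset \bC$, with $M$ even, and let $\cV$ be a non-empty set of primes not dividing $MN$. Let $x$ be an $n\times n$ matrix of indeterminates, $T=x-1$, and $I=(T)\subset A[[T]]$. For a matrix $z$ we write $z^{(m)}=(z_{ij}^m)$. The entrywise product of matrices is denoted by $\circ$.

Call $q\in GL_n(A)$ {\it admissible} if $q^t=\varepsilon q$, $\varepsilon=\pm1$, and all entries of $q$ are roots of unity or $0$. For such $q$ put
\begin{equation}\label{Phi}
\Psi_q(z,S)=z\{(z^tqz)^{-1}S\}^{1/2},\qquad
\Phi_{p,q}(x)=\Psi_{q^{(p)}}\big(x^{(p)},(x^tqx)^{(p)}\big),
\end{equation}
where the square root is given by the binomial series. We use the following facts from \cite[Theorem 3.1 and \S 4.1]{BB}. The Chern connection of $q$ induces ring endomorphisms $\phi_p$ of $A[[T]]$, $p\in\cV$, which lift the $p$-power Frobenius and are given by
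$$\phi_p(\zeta_N)=\zeta_N^p,\qquad \phi_p(x)=\Phi_{p,q}(x).$$
They preserve $I$, and also the ideal $J$ generated by the entries of $x^tqx-q$. Conversely, a Chern connection can fix the point $x=1$ only if $\phi_p(q)=q^{(p)}$, and this forces $q$ to be admissible. So the admissible $q$ are all the matrices to which the next definition applies.

\subsection{Curvature and holonomy}
The {\it curvature} is the family of the maps
$$\varphi_{pp'}=\frac{1}{pp'}[\phi_p,\phi_{p'}]:A[[T]]\to A[[T]].$$
We write $\varphi^{(\nu)}_{pp'}$ for the map induced on $I/I^{\nu+1}$. The maps $\varphi^{SO}_{pp'}$ induced on $A[[T]]/J$ form the {\it special orthogonal curvature}. As in \cite{BB}, $SO(q)$ is the identity component of the group $x^tqx=q$; it is a symplectic group if $\varepsilon=-1$.

\begin{definition}
The Chern connection is {\it flat} if all $\varphi_{pp'}$ vanish. It is {\it free} if the homomorphism
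$$\bZ\langle X_p;\ p\in\cV\rangle\to \operatorname{End}_{\bZ}(A[[T]]),\qquad X_p\mapsto\phi_p,$$
from the free associative ring is injective. Flatness and freeness {\it on $SO(q)$} are defined in the same way, using $A[[T]]/J$.
\end{definition}

If the connection is free then the Lie ring generated by the $\phi_p$ is the free Lie ring on $\cV$, and the holonomy ring is its derived subring. So an iterated commutator of the $\phi_p$ vanishes only if it vanishes formally.

\subsection{Matrices}
A matrix is {\it monomial} if it has exactly one non-zero entry in each row and column. The {\it split} matrices are $\left(\begin{smallmatrix}0&1_s\\ \pm1_s&0\end{smallmatrix}\right)$ and $(1)\oplus\left(\begin{smallmatrix}0&1_s\\ 1_s&0\end{smallmatrix}\right)$. We call $q$ {\it exceptional} if $n=1$, or if $n=2$ and $q_{11}=q_{22}=0$. Finally put
$$r=q^{-1},\qquad R=(q_{ij}r_{ji}).$$
The matrix $R$ is symmetric and its row sums are $1$. In matrix theory it is known as the relative gain array of $q$; cf.\ \cite{JS}.

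\section{Main results}

Throughout, $q$ is admissible. For the vanishing of the curvature we have:

\begin{theorem}\label{flat}
1) If $q$ is exceptional then the Chern connection is flat.

2) If $q$ is not exceptional then $\varphi_{pp'}\neq 0$ for all $p\neq p'$.
\end{theorem}

For the holonomy we have:

\begin{theorem}\label{free}
Assume that $q$ is not exceptional and satisfies one of the following conditions:

a) every vector $v$ with $Rv=v$ has $v_i=v_j$ whenever $q_{ij}\neq 0$;

b) the entries of $q$ lie in $\{0,\pm1\}$, and either $q^t=-q$ or $3\notin\cV$.

\noindent Then the Chern connection is free.
\end{theorem}

Condition a) holds if $1-R$ has the largest possible rank, $n-1$. It also holds for all monomial $q$, since $R$ is then the permutation matrix with the same support as $q$. So the connection is free for every split $q$ with $n\geq 3$. By b), if $A=\bZ[1/M]$ and $6|M$, then every Chern connection that has a curvature is either flat or free.

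For split $q$, \cite[Theorem 3.3]{BB} gives $\varphi^{(2)}_{pp'}=0$ for even $n$ and $\varphi^{(pp')}_{pp'}\neq 0$ for $n\geq 4$. The exact threshold is as follows.

\begin{theorem}\label{order}
Let $q$ be monomial and not exceptional, and let $p<p'$.

1) If $q$ is not diagonal (e.g.\ if $q$ is split) then $\varphi^{(\nu)}_{pp'}=0$ if and only if $\nu<2p$.

2) If $q$ is diagonal then $\varphi^{(\nu)}_{pp'}=0$ if and only if $\nu<pp'$.
\end{theorem}

For the special orthogonal curvature, \cite[Theorem 3.4]{BB} gives vanishing for $n=2$ and non-vanishing for $n\geq 6$. There turns out to be one more flat case.

\begin{theorem}\label{SO}
Let $q$ be split. The Chern connection is flat on $SO(q)$ if this group is $SO_1$, $SO_2$, $Sp_2$ or $SO_4$. In all other cases it is free on $SO(q)$.
\end{theorem}

\begin{remark}
The non-vanishing of the $3$-curvature $[\phi_p,\varphi_{p'p''}]$ is stated in \cite[Theorem 3.5]{BB} for even $n\geq 2$, but the proof there uses $n\geq 4$. By Theorem \ref{flat} the case $n=2$ has to be excluded. By Theorem \ref{free} the statement holds for all split $q$ with $n\geq 3$.
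\end{remark}

\section{Proofs}

\subsection{Words and relations}\label{words}
We regard $\Phi_{p,q}$ as a holomorphic germ at $x=1$. It makes sense for any complex $q=\varepsilon q^t$ with $q$ and $q^{(p)}$ invertible. By (\ref{Phi}), $y=\Phi_{p,q}(x)$ is the unique solution near $1$ of
\begin{equation}\label{eqs}
y^tq^{(p)}y=(x^tqx)^{(p)},\qquad x^{(p)t}q^{(p)}y=y^tq^{(p)}x^{(p)}.
\end{equation}
We write $S=x^tqx$, and $\fm$ for the maximal ideal of $\bC[[T]]$.

Let $w=p_1\dots p_k$ be a word in the alphabet $\cV$. Put $m_0=1$ and $m_j=p_jm_{j-1}$, and call $m=m_k$ the {\it degree} of $w$. Define
$$x_0=x,\qquad x_j=\Phi_{p_j,\,q^{(m_{j-1})}}(x_{j-1}),\qquad \Phi_w=x_k.$$
Then $\phi_w:=\phi_{p_1}\cdots\phi_{p_k}$ sends $x$ to $\Phi_w$, and $x_j^tq^{(m_j)}x_j=S^{(m_j)}$.

By a {\it relation} for $q$ we mean an equality $\Phi_w=\Phi_{w'}$ between two words of the same degree with different first letters. The two words then have the same length $k\geq 2$. For $p\neq p'$, the equality $\varphi_{pp'}=0$ is a relation of length $2$.

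\begin{lemma}\label{dedekind}
If $q$ has no relation then the Chern connection is free.
\end{lemma}

\begin{proof}
The ring $A[[T]]$ is torsion free and $p$-adically separated, and its reduction mod $p$ is reduced. So the lift of Frobenius $\phi_p$ is injective. If $\phi_w=\phi_{w'}$ then $w,w'$ have the same degree, because $\phi_w(S)=S^{(m)}$. If $w\neq w'$, cancelling their common initial letters gives a relation. Hence the $\phi_w$ are pairwise distinct. Distinct ring homomorphisms into a domain are linearly independent, by Dedekind's lemma.
\end{proof}

Relations persist under the following three operations on $q$.

(i) {\it Replacing $q$ by $g^tqg$, with $g$ a complex monomial matrix.} Indeed (\ref{eqs}) gives
$$\Phi_{p,\,g^tqg}(g^{-1}xg)=(g^{(p)})^{-1}\Phi_{p,q}(x)\,g^{(p)}.$$

(ii) {\it Replacing $q=q'\oplus q''$ by $q'$.} This follows by restricting to block diagonal $x$.

(iii) {\it Passing to a limit $\tilde q$ with all $\tilde q^{(m)}$ invertible.} The Taylor coefficients of $\Phi_w$ are continuous in $q$.

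The {\it graph} of $q$ has vertices $1,\dots,n$ and an edge $ab$, possibly a loop, whenever $q_{ab}\neq 0$. We call $q$ {\it connected} if its graph is. We call $q$ {\it reduced} if the following holds: whenever $|P|=|Q|$ and the rows indexed by $P$ vanish outside the columns $Q$, the columns indexed by $Q$ vanish outside the rows $P$. (This is the classical condition of total support; cf.\ \cite{ES}.) Direct summands of reduced matrices are reduced. Taking $|P|=1$ we see that:
\begin{equation}\label{two}
\parbox{0.8\textwidth}{if $q$ is connected and reduced and $n\geq 3$, then every row and column of $q$ has at least two non-zero entries.}
\end{equation}

\begin{lemma}\label{reduce}
By replacing some entries of $q$ by $0$ one can obtain a reduced admissible matrix which has the same $R$ and satisfies all the relations of $q$.
\end{lemma}

\begin{proof}
Suppose $P,Q$ violate the definition, and let $\lambda=1_Q-1_P$ be the difference of their indicator functions. If $q_{ab}\neq 0$ then
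$$\lambda_a+\lambda_b=(1_Q(b)-1_P(a))+(1_Q(a)-1_P(b))\geq 0,$$
and the inequality is strict for some $a,b$. Let $g=\operatorname{diag}(\tau^{\lambda_a})$. As $\tau\to 0$, the matrix $gqg$ tends to a matrix obtained from $q$ by erasing some entries. The determinant and $R$ are independent of $\tau$, so the limit is admissible and has the same $R$. Apply (i) and (iii), and repeat.
\end{proof}

\subsection{Proof of assertion 1 in Theorem \ref{flat}}
Equations (\ref{eqs}) do not change when $q$ is multiplied by a scalar. So the case $n=1$ and the antisymmetric case $n=2$ are \cite[Theorem 3.3]{BB}, and we may assume $q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Write $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\Phi_{p,q}(x)=\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)$. Then (\ref{eqs}) reads
\begin{gather*}
2a'c'=(2ac)^p,\qquad 2b'd'=(2bd)^p,\qquad a'd'+b'c'=(ad+bc)^p,\\
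a^pd'+c^pb'=a'd^p+c'b^p.
\end{gather*}
Eliminating $b'$ and $c'$ from the last equation gives
$$(a^pd'-a'd^p)\left(1-\frac{2^{p-1}(bc)^p}{a'd'}\right)=0,$$
so $a'/d'=(a/d)^p$. The functions $2ac$, $2bd$, $ad+bc$, $a/d$ are local coordinates at $1$, and $\Phi_{p,q}$ raises each of them to the power $p$. Hence these germs commute. \qed

\subsection{Monomial matrices}\label{mono}
As in \cite[\S 4.3]{BB} let
$$f_p(u,v)=\tfrac12\big((u+v)^p+u^p-v^p\big).$$
Put $F_p(u,v)=(f_p(u,v),f_p(v,u))$, and let $F_w$ be the map obtained by applying $F_{p_1},\dots,F_{p_k}$ in this order. It is homogeneous of degree $m$.

\begin{lemma}\label{poly}
The map $F_w$ determines the first letter of $w$.
\end{lemma}

\begin{proof}
The line $(u,v)=(\frac12+z,\frac12-z)$ is invariant, and on it $F_p$ is
$$z\mapsto\tfrac12\big((z+\tfrac12)^p+(z-\tfrac12)^p\big)=z^p\Big(1+\frac{p(p-1)}{8}z^{-2}+O(z^{-4})\Big).$$
So $F_w$ is $z\mapsto z^m\big(1+\frac{m(p_1-1)}{8}z^{-2}+O(z^{-4})\big)$.
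\end{proof}

\begin{lemma}\label{monolemma}
A monomial $q$ which is not exceptional has no relation.
\end{lemma}

\begin{proof}
By (i) we may assume that the non-zero entries of $q$ are $\pm1$, so $q^{(p)}=q$. They are the entries $q_{i\bar\imath}$, for some involution $i\mapsto\bar\imath$. Let $\fn$ be the ideal generated by the off-diagonal entries of $x$, and let $y=\Phi_{p,q}(x)$. Modulo $\fn^p$ the matrices $x^{(p)}$ and $rS^{(p)}$ are diagonal, hence so is $y$.

Fix $i,j$ with $j\neq\bar\imath$. Put $u=(qx)_{ij}$ and $v=\varepsilon(qx)_{ji}$, and define $u',v'$ in the same way from $y$. The $(i,j)$ entries of (\ref{eqs}) give $u'+v'\equiv(u+v)^p$ and $u'+v^p\equiv u^p+v'$ modulo $\fm\fn^p$. Hence
\begin{equation}\label{lead}
(u',v')\equiv F_p(u,v)\mod \fm\fn^p.
\end{equation}
By induction $\Phi_w$ is diagonal modulo $\fn^m$, and its pair of entries is $F_w(u,v)$ modulo $\fm\fn^m$. Since $q$ is not exceptional we can choose $j\notin\{i,\bar\imath\}$. Then $u=\pm x_{\bar\imath j}$ and $v=\pm x_{\bar\jmath i}$ are independent variables, and Lemma \ref{poly} applies.
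\end{proof}

\subsection{Proof of Theorem \ref{order}}
Keep the normalization and notation of \S\ref{mono}. We have $\varphi^{(\nu)}_{pp'}=0$ if and only if the germs of the words $pp'$ and $p'p$ agree modulo $\fm^{\nu+1}$. As local coordinates at $1$ take:
\begin{itemize}
\item the off-diagonal entries of $x$;
\item the $S_{i\bar\imath}$ with $i\leq\bar\imath$;
\item the ratios $\rho_i=x_{ii}/x_{\bar\imath\bar\imath}$ with $i<\bar\imath$.
\end{itemize}
The two germs have the same $S_{i\bar\imath}$. By \S\ref{mono} their off-diagonal entries agree modulo $\fm^{pp'}$ but not modulo $\fm^{pp'+1}$. This proves assertion 2.

Now let $i\neq\bar\imath$. The $(i,\bar\imath)$ entry of the second equation in (\ref{eqs}) gives $\rho_i(y)=\rho_i(x)^p+\theta_p$, where $\theta_p$ is a unit times
\begin{equation}\label{theta}
\sum_{a\neq i}q_{a\bar a}\big(x_{ai}^p\,y_{\bar a\bar\imath}-y_{ai}\,x_{\bar a\bar\imath}^p\big)\in\fn^{2p}.
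\end{equation}
We claim that $\theta_p\notin\fm^{2p+1}$. Since $n\geq3$ we can choose $a\notin\{i,\bar\imath\}$. Set all off-diagonal variables equal to $0$ except $x_{ai}$, $x_{\bar a\bar\imath}$, $x_{ia}$; in particular $x_{\bar\imath\bar a}=0$. Only one term of (\ref{theta}) survives. By (\ref{lead}), modulo $\fm^{p+1}$ we have $y_{ai}\equiv x_{ai}^p$ and $q_{a\bar a}y_{\bar a\bar\imath}\equiv f_p(u,v)$, where $u=q_{a\bar a}x_{\bar a\bar\imath}$ and $v=\pm x_{ia}$. So the part of degree $2p$ of (\ref{theta}) becomes
$$\tfrac12\,x_{ai}^p\big((u+v)^p-u^p-v^p\big)\neq 0,$$
which proves the claim.

Modulo $\fm^{2p+1}$, the word $pp'$ sends $\rho_i$ to $\rho_i^{pp'}+p'\theta_p$, while the word $p'p$ sends it to $\rho_i^{pp'}$. Since $2p<pp'$, assertion 1 follows. \qed

\subsection{Matrices of size two}

\begin{lemma}\label{sizetwo}
If $n=2$ and $q$ is not exceptional then $q$ has no relation.
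\end{lemma}

\begin{proof}
The matrix $q$ is symmetric. By Lemma \ref{monolemma} and (i) there are two cases to consider.

{\it Case 1: $q=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.} With $a,b,c,d$ as before, (\ref{eqs}) gives
$$c'(2a'+c')=c^p(2a+c)^p,\qquad a'd^p-a^pd'=c^p(b'+d')-c'(b^p+d^p).$$
Put $\rho=a/d$. Modulo $c^p\fm$ we get $c'\equiv2^{p-1}c^p$ and $a'/d'\equiv\rho^p+(1-2^{p-1})c^p$. Therefore
$$\rho(\Phi_w)-\rho^m\equiv\frac{m}{p_1}(1-2^{p_1-1})\,c^{p_1}\mod\fm^{p_1+1}.$$
The order of the left hand side determines $p_1$.

{\it Case 2: $q=\left(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\right)$, where $c$ is a root of unity and $c^{2m}\neq1$ for every degree $m$.} The Lie algebra of $SO(q)$ is spanned by $\Omega=\left(\begin{smallmatrix}-c&-1\\1&c\end{smallmatrix}\right)$, and $\Omega^2=c^2-1$. A point $x\in SO(q)$ near $1$ is a scalar multiple of $1+u\Omega$ for a unique $u$. Its image $y$ is a multiple of $1+u'\Omega'$, where $\Omega'$ is defined using $c^p$. The second equation in (\ref{eqs}) says that $\tr(\Omega'y^{-1}x^{(p)})=0$, that is,
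$$\tr(\Omega'x^{(p)})=u'(c^{2p}-1)\tr(x^{(p)}).$$
With $z=1/(cu)$, $z'=1/(c^pu')$ and $\gamma=c^{2p}$ this becomes
$$z'=\frac{(\gamma-1)\big((1+z)^p-(1-z)^p\big)}{\gamma\big((1+z)^p+(1-z)^p\big)-2}.$$
A relation gives an equality of two compositions of such rational functions, and we may expand it at $z=0$. There $z'=pz(1+\kappa z^2+O(z^4))$, with
$$\kappa=\frac{(p-1)(p-2)}{6}-\frac{\gamma}{\gamma-1}\cdot\frac{p(p-1)}{2}.$$
As $|\gamma|=1$, the real part of $\gamma/(\gamma-1)$ is $1/2$. So $\operatorname{Re}\kappa=-\frac{p^2-1}{12}-\frac{p-1}{4}$, independently of $c$. The word $w$ therefore acts as $z\mapsto mz(1+\kappa_wz^2+O(z^4))$, where
$$\operatorname{Re}\kappa_w=-\frac{m^2-1}{12}-\frac{m^2}{4}\,\tau(w),\qquad \tau(w)=\frac1{m^2}\sum_{j=1}^km_{j-1}^2(p_j-1).$$
We have $\tau(\emptyset)=0$ and $\tau(wp)=(\tau(w)+p-1)/p^2$. By induction $\tau(wp)$ lies in $[\frac{p-1}{p^2},\frac1p)\subset(\frac1{p+2},\frac1p)$. These intervals are disjoint for distinct odd $p$. So $\tau(wp)$ determines $p$ and $\tau(w)$, and hence $\tau$ is injective on words.
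\end{proof}

\subsection{A lemma in linear algebra}\label{linalg}
In \S\S\ref{linalg}--\ref{nilp} we assume that $q$ is connected and reduced, and that $n\geq3$. We write $e_a$ for the standard basis vectors and $e_{ab}$ for the matrix units. Let $\ft$ be the space of diagonal matrices, identified with $\bC^n$. Let $\ft_0\subset\ft$ be the subspace of trace zero, and let $\Delta(X)$ be the diagonal part of a matrix $X$. Put
$$X^*=rX^tq,\qquad \pi(X)=\tfrac12(X-X^*),\qquad \fg=\{X:X^*=-X\},\qquad L=1-R.$$
Orthogonality will refer to the form $\tr(XY)$, for which $\pi$ is the orthogonal projection onto $\fg$.

On $\ft$ we have $2\Delta\pi=L$, and $L\ft\subset\ft_0$. Since $q$ is connected, the kernel of $\pi$ on $\ft$ consists of the scalars. Hence $\pi$ is injective on $\ft_0$ and, by duality, $\Delta(\fg)=\ft_0$. Define
\begin{gather*}
K=\{X\in\fg:\Delta(X)=0\},\qquad \Sigma=\{(a,b):X_{ab}\neq0\text{ for some }X\in K\},\\
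\fs=\{D\in\ft:(D^*)_{ba}=0\text{ for all }(a,b)\in\Sigma\}.
\end{gather*}
For $a\neq b$ we have $\tr(D\,\pi(e_{ab}))=-\frac12(D^*)_{ba}$. So $\fs$ is the orthogonal complement in $\ft$ of the elements $\Delta\pi(e_{ab})$, $(a,b)\in\Sigma$. It contains the scalars.

\begin{lemma}\label{key}
We have $\fs\neq\ft$. If $L\ft\subset\fs$ then $L=0$ and $\fs$ consists of the scalars.
\end{lemma}

\begin{proof}
{\it Case 1: $D^*$ is diagonal for all $D\in\fs$.} From $qD^*=Dq$ we get $D_a=(D^*)_b$ for every edge $ab$. So $D$ takes the same value at the two ends of any walk of even length.

If the graph is not bipartite then $\fs$ consists of the scalars. Both assertions follow, as $L\ft\subset\ft_0$.

If the graph is bipartite then $\dim\fs\leq2<n$ and $\dim(\fs\cap\ft_0)\leq1$. The principal submatrix of $L$ indexed by the larger side of the graph is an identity matrix of size at least $2$. So $L\ft\not\subset\fs$.

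\smallskip
{\it Case 2: $(D^{\circ*})_{ij}\neq0$ for some $D^\circ\in\fs$ and some $i\neq j$.} We will show that $D_i=D_j$ for all $D\in\fs$, and that the rows $i$ and $j$ of $L$ differ. This gives $\fs\neq\ft$ and $L\ft\not\subset\fs$.

Since $(j,i)\notin\Sigma$, the matrix $e_{ij}$ lies in $K^\perp=\fg^\perp+\ft$. So $Z=C+e_{ij}$ satisfies $Z^*=Z$ for some $C\in\ft$. If $C_i=C_j$ then $e_{ij}$ is the nilpotent part of $Z$, hence a polynomial in $Z$. Then $qe_{ij}=e_{ji}q$, so column $i$ of $q$ has a single non-zero entry, contrary to (\ref{two}).

Hence $Z=g^{-1}Cg$, where $g=1+ce_{ij}$ and $c=(C_i-C_j)^{-1}$. Write $q=g^t\tilde qg$ and $\tilde r=\tilde q^{-1}$. Then $\tilde q$ commutes with $C$. So $\tilde q$ is block diagonal with respect to $P=\{a:C_a=C_i\}$ and its complement $Q$, where $i\in P$ and $j\in Q$.

We claim that $\Sigma$ contains all of $(Q\times P)\cup(P\times Q)$ except $(j,i)$. For $(a,b)\in Q\times P$ with $(a,b)\neq(j,i)$, put $Y=e_{ab}-\tilde re_{ba}\tilde q$. Since $Y_{ji}=0$,
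$$g^{-1}Yg=Y+c(Ye_{ij}-e_{ij}Y).$$
This matrix lies in $\fg$, has zero diagonal, and has the same off-diagonal blocks as $Y$. So $(a,b)\in\Sigma$.

Suppose now that $(b',a')\in P\times Q$ is not in $\Sigma$. Then $\tilde r_{b'b}\tilde q_{aa'}=0$ for all $(a,b)$ as above. So row $b'$ of $\tilde r$ is a multiple of $e_i^t$, and column $a'$ of $\tilde q$ is a multiple of $e_j$. The first fact means that row $i$ of $\tilde q$ is a multiple of $e_{b'}^t$. If $b'\neq i$ then so is row $i$ of $q$, contrary to (\ref{two}). If $a'\neq j$ then column $a'$ of $q$ is a multiple of $e_j$, again contrary to (\ref{two}). So $(b',a')=(i,j)$. But then no edge of the graph of $q$ leaves $P\setminus\{i\}$ or $Q\setminus\{j\}$. Both sets must be empty, so $n=2$. This contradiction proves the claim.

Thus, for $D\in\fs$, the off-diagonal blocks of $D^*$ vanish outside the position $(i,j)$. Now
$$D^*=g^{-1}\tilde r\,\big(D+c(D_j-D_i)e_{ji}\big)\,\tilde q\,g,$$
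and the $Q\times P$ block of this matrix is that of $c(D_j-D_i)\tilde re_{ji}\tilde q$. Hence $D_i=D_j$.

Take $D=D^\circ$ and put $F=\tilde rD\tilde q$. The $P\times Q$ block of $D^*$ is that of $c(Fe_{ij}-e_{ij}F)$, and its only non-zero entry is at $(i,j)$. So $Fe_i=\alpha e_i$ and $e_j^tF=\beta e_j^t$, with $\alpha\neq\beta$. From $\tilde qF=D\tilde q$ and $F\tilde r=\tilde rD$ we get
$$(D_i-\alpha)\tilde q_{ii}=0=(D_j-\beta)\tilde r_{jj}.$$
As $D_i=D_j$, one of $\tilde q_{ii}$, $\tilde r_{jj}$ is zero. Finally,
$$q_{ii}=\tilde q_{ii},\qquad q_{ij}=c\,\tilde q_{ii},\qquad r_{jj}=\tilde r_{jj},\qquad r_{ij}=-c\,\tilde r_{jj}.$$
So either $L_{ii}=1$ and $L_{ji}=0$, or $L_{jj}=1$ and $L_{ij}=0$. In both cases the rows $i$ and $j$ of $L$ differ.
\end{proof}

\subsection{Reading off the first letter}\label{first}
The map $x\mapsto(S,(x_{aa}/x_{11})_{a\geq2})$ is a submersion at $1$, because $\Delta(\fg)=\ft_0$. The kernel of its differential is $K$. So any $X\in K$ is the value at $1$ of a holomorphic vector field $\xi$ tangent to its fibers. Thus $\xi(S)=0$, and $\xi(x_{aa})=fx_{aa}$ for all $a$, with some $f\in\fm$.

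Given a word $w$, let $\pi_j,\fg_j,L_j$ be the objects attached to $q^{(m_j)}$. They are Galois conjugates of $\pi,\fg,L$. Write $p=p_1$. Then
$$\xi(x^{(p)})=pf\,x^{(p)}+pW,\qquad W\equiv T^{(p-1)}\circ X\mod\fm^p.$$
The function $\Psi_q(z,S)$ does not change when $z$ is multiplied by a scalar near $1$, and its derivative in $z$ at $(1,q)$ is $\pi$. Applying this to $q^{(p)}$ we get
\begin{equation}\label{xi}
\xi(x_1)\equiv p\,\pi_1(T^{(p-1)}\circ X)\mod\fm^p.
\end{equation}
Similarly, the differential at $1$ of the map $x_{j-1}\mapsto x_j$ restricts to $p_j\pi_j\Delta$ on $\fg_{j-1}$. By the chain rule,
\begin{equation}\label{chain}
\xi(\Phi_w)\equiv m\,\pi_k\Delta\pi_{k-1}\cdots\Delta\pi_1(T^{(p-1)}\circ X)\mod\fm^p.
\end{equation}

\begin{lemma}\label{main}
1) The matrix $q$ has no relation of length $2$.

2) If the kernel of $L$ consists of the scalars then $q$ has no relation.

3) If the entries of $q$ lie in $\{0,\pm1\}$ and $L\neq0$ then $q$ has no relation.
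\end{lemma}

\begin{proof}
Let $\Phi_w=\Phi_{w'}$ be a relation, with first letters $p<p'$. By (\ref{chain}) for $w'$, we have $\xi(\Phi_{w'})\equiv0$ modulo $\fm^p$. So the right hand side of (\ref{chain}) is zero for every $X\in K$. Take the coefficient of $T_{ab}^{p-1}$, and use that $\pi_k$ is injective on $\ft_0$. We get
$$L_{k-1}\cdots L_2\,\Delta\pi_1(e_{ab})=0\qquad\text{for all }(a,b)\in\Sigma.$$

In case 1 the product of the $L_j$ is empty, and in case 2 each $L_j$ is injective on $\ft_0$. So $\Delta\pi_1(e_{ab})=0$. By Galois conjugation $\Delta\pi(e_{ab})=0$, that is, $\fs=\ft$.

In case 3 all the $q^{(m_j)}$ are equal to $q$. The matrix $L$ is real and symmetric, so its powers have the same kernel as $L$. Hence $L\Delta\pi(e_{ab})=0$, that is, $L\ft\subset\fs$.

Each of these conclusions contradicts Lemma \ref{key}.
\end{proof}

\subsection{The case $R=1$}\label{nilp}
This case does occur. If $s$ is a cyclic permutation matrix of order $5$, then $q=1-s-s^4$ has inverse $1-s^2-s^3$, so $R=1$. For $k\geq3$ the right hand side of (\ref{chain}) is then zero, and one has to go further in the expansion.

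\begin{lemma}\label{Rone}
If the entries of $q$ lie in $\{0,\pm1\}$, $L=0$ and $3\notin\cV$, then $q$ has no relation.
\end{lemma}

\begin{proof}
Here $q_{aa}r_{aa}=1$, so $q$ is symmetric, and $q_{ab}r_{ab}=0$ for $a\neq b$. Let $U$ be a real matrix with $\Delta(qU)=0$. Its off-diagonal entries are arbitrary, and they determine its diagonal linearly. Let $H$ be the matrix that agrees with $qU+U^tq$ where $q$ is non-zero, and is zero elsewhere. Then $H$ is symmetric with zero diagonal, and $\Delta(rDH)=0$ for all $D\in\ft$.

Put $Y=rH$. Thus $\Delta(Y)=0$ and $\Delta(D^*Y)=0$. Modulo $(h^2,\eta^2)$ we have
\begin{align*}
\Psi_q(1+\eta D,q+hH)&\equiv\{(1-\eta D^*)(1+hY)(1-\eta D)\}^{1/2}(1+\eta D)\\
&\equiv1+\tfrac h2Y+\eta\,\pi(D)+h\eta\Big(\tfrac18Y(D+D^*)+\tfrac18(D+D^*)Y-\tfrac12D^*Y\Big).
\end{align*}
Taking diagonal parts, and using $L=0$, we get
\begin{equation}\label{B}
\Delta\Psi_q(1+\eta D,q+hH)\equiv1+h\eta\,B(D),\qquad B(D)=\tfrac18\Delta(YD^*).
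\end{equation}
The operator $B=B_U$ on $\ft$ has the real symmetric matrix $\frac18(rHr)\circ q$, and it depends linearly on $U$. It kills the scalars, and therefore preserves $\ft_0$.

Restrict to the line $x=1+hU$. For $j\geq1$ we have $S^{(m_j)}=q+m_jhH+O(h^2)$. By (\ref{B}) and induction, $\Delta(x_j)=1+O(h^2)$, and so $x_j^{(p_{j+1})}=1+O(h^2)$.

Take $X$ and $\xi$ as in \S\ref{first}, and let $\dot x_j$ be the restriction of $\xi(x_j)$ to the line. Put $p=p_1$ and $D_1=\Delta\pi(U^{(p-1)}\circ X)\in\ft_0$. We claim that, for $j\geq1$ and some constants $c_j\neq0$,
\begin{equation}\label{ind}
\dot x_j=O(h^{p+j-3}),\qquad\Delta(\dot x_j)=c_jh^{p+j-2}B^{j-1}(D_1)+O(h^{p+j-1}).
\end{equation}
For $j=1$ this follows from (\ref{xi}). Assume it for $j$. The matrix $\dot x_{j+1}$ is the derivative of $\Psi_q$ in $z$, at the point $(x_j^{(p_{j+1})},S^{(m_{j+1})})$, applied to
$$p_{j+1}\,x_j^{(p_{j+1}-1)}\circ\dot x_j.$$
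Since $p_{j+1}\geq5$, the off-diagonal part of this argument is $O(h^{p+j+1})$. Its diagonal part is $p_{j+1}c_jh^{p+j-2}(B^{j-1}(D_1)+O(h))$. Hence
\begin{equation}\label{last}
\dot x_{j+1}=p_{j+1}c_jh^{p+j-2}\,\pi(B^{j-1}(D_1))+O(h^{p+j-1}).
\end{equation}
By (\ref{B}), we get (\ref{ind}) for $j+1$, with $c_{j+1}=p_{j+1}m_{j+1}c_j$.

Now let $\Phi_w=\Phi_{w'}$ be a relation of length $k$, with first letters $p<p'$. By (\ref{ind}) for $w'$, we have $\dot x_k=O(h^{p'+k-3})$. By (\ref{last}) for $w$, it follows that $\pi(B^{k-2}(D_1))=0$. So $B^{k-2}(D_1)=0$, and $B(D_1)=0$ because $B$ is real symmetric. Thus
$$\sum_{a\neq b}U_{ab}^{p-1}X_{ab}\,B_U(\Delta\pi(e_{ab}))=0$$
for all $U$ and all $X\in K$. The monomials $U_{ab}^{p-1}U_{cd}$ are pairwise distinct. So $B_U$ kills $\Delta\pi(e_{ab})$ for every $(a,b)\in\Sigma$. By Lemma \ref{key} these elements span $\ft_0$. Hence $B_U=0$ for all $U$.

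On the other hand, choose an edge $ab$ with $a\neq b$, and let $U=\frac12r(e_{ab}+e_{ba})$. Then $H=e_{ab}+e_{ba}$, and the $(a,b)$ entry of $B_U$ is $\frac18r_{aa}r_{bb}q_{ab}\neq0$. This is a contradiction.
\end{proof}

\subsection{Proof of assertion 2 in Theorem \ref{flat} and of Theorem \ref{free}}
Let $q$ be non-exceptional. Suppose that it has a relation, and that either this relation has length $2$, or a) holds, or b) holds. By Lemma \ref{dedekind} it is enough to reach a contradiction.

By Lemma \ref{sizetwo} we have $n\geq3$. By Lemma \ref{reduce} we may assume that $q$ is reduced; conditions a) and b) are preserved. By Lemma \ref{monolemma}, $q$ is not monomial. So some connected component of its graph gives a direct summand which is not exceptional. By (i) and (ii) this summand satisfies the same relation. It also inherits a) or b), since $R$ is block diagonal. By Lemma \ref{sizetwo} its size is at least $3$.

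We may therefore assume that $q$ is as in \S\ref{linalg}. A relation of length $2$ is excluded by Lemma \ref{main}. Under a) the kernel of $L$ consists of the scalars, and Lemma \ref{main} applies again. Under b) we use Lemma \ref{main} if $L\neq0$ and Lemma \ref{Rone} if $L=0$; note that $L\neq0$ when $q$ is antisymmetric. \qed

\subsection{Proof of Theorem \ref{SO}}
The Cayley transform identifies $A[[T]]/J$ with a power series ring over $A$. So flatness can be checked on the germs $\Phi_w|_{SO(q)}$. Moreover, by the proof of Lemma \ref{dedekind}, freeness follows once these germs determine the degree and the first letter of $w$.

{\it The flat cases.} For $n\leq2$ use Theorem \ref{flat}. For $SO_4$ we may assume, by (i), that $q=\omega\otimes\omega$, where $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The map $SL_2\times SL_2\to SO(q)$, $(a,b)\mapsto a\otimes b$, is a local isomorphism. Since $(a\otimes b)^{(p)}=a^{(p)}\otimes b^{(p)}$, equations (\ref{eqs}) give
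$$\Phi_{p,q}(a\otimes b)=\Phi_{p,\omega}(a)\otimes\Phi_{p,\omega}(b).$$
The germs $\Phi_{p,\omega}$ commute, so the connection is flat on $SO_4$.

{\it The groups $SO_n$, $n\geq5$, and $Sp_n$, $n\geq4$.} Reorder the basis so that $q$ is antidiagonal. The map $X\mapsto X^*$ permutes the entries up to sign, so on $SO(q)$ we have
$$\Phi_{p,q}(x)=x^{(p)}\{(x^{-1})^{(p)}x^{(p)}\}^{-1/2}.$$
This formula preserves upper unitriangular matrices, and it is compatible with passing to their upper left $3\times3$ corners. For the groups in question the entries $x_{12},x_{13},x_{23}$ are independent coordinates on the unitriangular subgroup. Indeed, the only constraints on $\fg$ link the positions $(a,b)$ and $(n+1-b,n+1-a)$, and they impose nothing on the antidiagonal in the symplectic case.

The computation on the corner is that of \cite[\S 4.6]{BB}. Put $u=x_{13}$ and $v=x_{12}x_{23}-x_{13}$. Then $(x^{-1})^{(p)}x^{(p)}$ has corner $1+(u^p+v^p-(u+v)^p)e_{13}$. So $x_{12}$ and $x_{23}$ are raised to the power $p$, and $(u,v)$ is sent to $F_p(u,v)$. Now apply Lemma \ref{poly}.

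{\it The group $SO_3$.} Let $q=(1)\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $c^2+s^2=1$ consider
$$x=\begin{pmatrix}c&-s/\sqrt2&-s/\sqrt2\\ s/\sqrt2&(c+1)/2&(c-1)/2\\ s/\sqrt2&(c-1)/2&(c+1)/2\end{pmatrix}.$$
This is a rotation of the plane with orthonormal basis $e_1$, $(e_2+e_3)/\sqrt2$, and it fixes $e_2-e_3$. The matrix $x^{(p)}$ preserves both this plane and the line of $e_2-e_3$. On the plane it is $\left(\begin{smallmatrix}\alpha&-\beta\\ \beta&\delta\end{smallmatrix}\right)$, where
$$\alpha=c^p,\qquad\beta=\sqrt2\,(s/\sqrt2)^p,\qquad\delta=\Big(\frac{c+1}2\Big)^p+\Big(\frac{c-1}2\Big)^p.$$
By (\ref{eqs}), $\Phi_{p,q}(x)$ is a rotation of the same kind, with $c'/s'=(\alpha+\delta)/(2\beta)$. In the coordinate $z=c/s$ this is the polynomial map
$$z'=2^{(p-3)/2}\left(z^p+\Big(\frac{z+\sqrt{z^2+1}}2\Big)^p+\Big(\frac{z-\sqrt{z^2+1}}2\Big)^p\right).$$
Put $\lambda=\log\frac{1+\sqrt{1+z^{-2}}}{2}=\frac14z^{-2}+O(z^{-4})$. As $z\to\infty$,
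$$\sqrt2z'=(\sqrt2z)^p\,\frac{1+e^{p\lambda}}2\,\big(1+O(z^{-6})\big)=(\sqrt2z)^p\exp\Big(\frac{p\lambda}2+\frac{p^2}{128}z^{-4}+O(z^{-6})\Big).$$
So the word $w$ sends $\sqrt2z$ to
$$(\sqrt2z)^m\exp\Big(\frac{m\lambda}2+\frac{mp_1}{128}z^{-4}+O(z^{-6})\Big),$$
which determines $m$ and $p_1$. \qed

\section{The remaining cases of freeness}

Theorem \ref{flat} has no restriction on $q$ or on the primes. It is natural to expect that Theorem \ref{free} needs none either, so that every Chern connection with a curvature is flat or free. We have not proved this. Two situations escape our argument, and in both of them the kernel of $1-R$ is larger than condition a) allows.

The first is that $q$ has entries other than $0,\pm1$. The product $L_{k-1}\cdots L_2$ in Lemma \ref{main} is then a product of singular complex matrices, and we cannot exclude that it vanishes.

The second is that $3\in\cV$ and every non-exceptional connected summand of the reduced form of $q$ has $R=1$. For the letter $3$, the off-diagonal term neglected in the proof of Lemma \ref{Rone} has the same order as the term that is kept.

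\begin{thebibliography}{9}

\bibitem{BB} M. Barrett, A. Buium, {\it Curvature on the integers, I}, arXiv:1512.02525.

\bibitem{survey} A. Buium, {\it Arithmetic analogues of some basic concepts from Riemannian geometry}, arXiv:1503.02489.

\bibitem{II} A. Buium, {\it Curvature on the integers, II}, arXiv:1512.02527.

\bibitem{book} A. Buium, {\it Foundations of Arithmetic Differential Geometry}, Math. Surveys and Monographs 222, Amer. Math. Soc., 2017.

\bibitem{BD} A. Buium, T. Dupuy, {\it Arithmetic differential equations on $GL_n$, II: arithmetic Lie theory}, arXiv:1308.0744.

\bibitem{ES} G. M. Engel, H. Schneider, {\it Cyclic and diagonal products on a matrix}, Linear Algebra Appl. 7 (1973), 301--335.

\bibitem{H} W. Hindes, {\it Free semigroups of power series}, arXiv:2609.31582.

\bibitem{JZ} Z. Jiang, M. E. Zieve, {\it Functional equations in polynomials}, arXiv:2008.09554.

\bibitem{JS} C. R. Johnson, H. M. Shapiro, {\it Mathematical aspects of the relative gain array $(A\circ A^{-T})$}, SIAM J. Algebraic Discrete Methods 7 (1986), 627--644.

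\end{thebibliography}

\end{document}
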